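\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\JS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

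\title{The gradient flow of entropic optimal transport on the space of couplings, with a convergence rate independent of the regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The couplings of two probability measures form a submanifold of Wasserstein space that is not geodesically convex. Conforti, Lacker and Pal formally computed the gradient flow of entropic optimal transport in this geometry, and left it as a conjecture in dimension $d\ge2$. We prove this conjecture in every dimension. From any initial coupling, the gradient flow for the intrinsic distance exists and is unique. It is the law of their stochastic equation, whose well-posedness was open, and it is the limit of the minimizing movement scheme for data of finite entropy. We then show that its convergence rate does not degenerate with the regularization $\eps$. For the quadratic cost, a $\beta$-log-smooth source and a compactly supported $\alpha$-log-concave target, every trajectory converges in entropy at the rate $2\sqrt{\alpha/\beta}$, after a waiting time polynomial in $1/\eps$. This rate depends neither on $\eps$ nor on $d$. The construction needs no information on geodesics. It rests on repairing the marginals of an arbitrary variation by a product map, which cannot increase the entropy.
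\end{abstract}

\section{Introduction}

Entropic optimal transport between two probability measures $\mu,\nu$ on $\R^d$ consists in minimizing
\[
\J(\rho):=\int_{\R^d\times\R^d}c\,\d\rho+\eps H(\rho\,|\,\mu\otimes\nu)
\]
over the set $\Pi=\Pi(\mu,\nu)$ of their couplings. We denote the minimizer by $\pi$. Without the marginal constraints, $\J$ is an ordinary free energy, and its Wasserstein gradient flow is the law of a Langevin diffusion \cite{JKO}. This identification underlies much of the theory of sampling. The aim of this article is to obtain the same picture in the presence of the constraints.

The question was raised by Conforti, Lacker and Pal \cite{CLP}. Since Wasserstein geodesics leave $\Pi$, the relevant distance is the intrinsic one,
\[
d_\Pi^2(\rho,\rho'):=\inf\Big\{\int_0^1\|v_t\|^2_{L^2(\rho_t)}\d t:\ \partial_t\rho_t+\nabla\cdot(\rho_tv_t)=0,\ \rho_t\in\Pi,\ (\rho_0,\rho_1)=(\rho,\rho')\Big\}.
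\]
A formal computation of the tangent space to $\Pi$ leads in \cite[Section 2]{CLP} to the equation
\begin{equation}\label{eq:PDE}
\partial_t\rho_t=\nabla\cdot(\rho_t\,\xi_{\rho_t}),\qquad
\xi_\rho:=\nabla c+\eps\nabla\log\frac{\d\rho}{\d\mu\otimes\nu}-B[\rho],
\end{equation}
where
\[
B[\rho](x,y):=\big(\Q_\mu\E_\rho[\nabla_xc\,|\,X](x),\ \Q_\nu\E_\rho[\nabla_yc\,|\,Y](y)\big)
\]
and $\Q_\mu$ is the orthogonal projection of $L^2(\mu;\R^d)$ onto gradient fields. The results of \cite{CLP} concern the \emph{projected Langevin dynamics}, in which $\Q_\mu$ and $\Q_\nu$ are replaced by the identity. The two dynamics agree for $d=1$ but not for $d\ge2$.

Two difficulties have stood in the way of \eqref{eq:PDE}. First, $\Q_\mu$ is nonlocal and does not preserve boundedness, and well-posedness is \cite[Open Problem 4]{CLP}. Second, $\J$ is not known to be semiconvex along the geodesics of $d_\Pi$, so the theory of convex gradient flows does not apply. The latter difficulty motivated the study of these geodesics by Chaintron and Lacker \cite{CL} and by Chaintron and Picco \cite{CP}.

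We use the standard metric notion of gradient flow \cite{AGS}. Let $|\dot\rho_t|$ be the metric derivative for $d_\Pi$, and let
\[
|\partial\J|(\rho):=\limsup_{d_\Pi(\rho',\rho)\to0}\frac{(\J(\rho)-\J(\rho'))^+}{d_\Pi(\rho,\rho')}
\]
be the slope of $\J$, set to $+\infty$ if $\J(\rho)=+\infty$.

\begin{defn}[Gradient flow]\label{def:GF}
A weakly continuous curve $(\rho_t)_{t\ge0}$ in $\Pi$ is a gradient flow of $\J$ if it is locally absolutely continuous for $d_\Pi$ on $(0,\infty)$ and
\begin{equation}\label{eq:EDI}
\J(\rho_b)+\frac12\int_a^b\big(|\dot\rho_t|^2+|\partial\J|^2(\rho_t)\big)\d t\le\J(\rho_a)<\infty,\qquad 0<a<b.
\end{equation}
\end{defn}

Our first result holds for semiconvex sub-Gaussian marginals and costs with Lipschitz gradient (Assumption \ref{ass:1}). This covers the marginals considered in \cite{CLP,CP}.

\begin{thm}[Gradient flow on the space of couplings]\label{thm:main}
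Let Assumption \ref{ass:1} hold, and let $\eps>0$ and $\rho_0\in\Pi$.
\begin{enumerate}[label=(\roman*)]
\item There is exactly one gradient flow $(\rho_t)_{t\ge0}$ of $\J$ starting from $\rho_0$.
\item It is the only weakly continuous curve in $\Pi$ starting from $\rho_0$ that solves \eqref{eq:PDE} and whose Fisher information is locally integrable on $(0,\infty)$. Moreover $\frac{\d}{\d t}\J(\rho_t)=-\|\xi_{\rho_t}\|^2_{L^2(\rho_t)}$ for a.e.\ $t$.
\item If $\J(\rho_0)<\infty$, the piecewise constant curves defined by $\rho^\tau_0=\rho_0$ and
\[
\rho^\tau_{(k+1)\tau}\in\argmin_{\rho\in\Pi}\Big\{\J(\rho)+\frac1{2\tau}d_\Pi^2(\rho,\rho^\tau_{k\tau})\Big\}
\]
satisfy $\W(\rho^\tau_t,\rho_t)\to0$ and $\J(\rho^\tau_t)\to\J(\rho_t)$ as $\tau\to0$, for every $t$. The same holds if $d_\Pi$ is replaced by $\W$ in the scheme.
\item As $t\to\infty$, $H(\rho_t|\pi)\to0$ and $\W(\rho_t,\pi)\to0$, and $B[\rho_t]$ converges in $L^2(\mu\otimes\nu)$ to the gradient of the Schr\"odinger potentials.
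\end{enumerate}
\end{thm}

The proof is in Section \ref{sec:flow}. The main point is to bound the slope from below at a coupling with no regularity, which requires competitors with exactly the right marginals. We move the coupling along an arbitrary vector field, and then send each marginal back to its place by an optimal map. This correction acts separately on $x$ and $y$. By the data processing inequality it cannot increase the entropy, so no regularity of the correcting maps is needed.

\subsection{Speed of convergence}

The projections $\Q_\mu,\Q_\nu$ change the dynamics substantially when $\eps$ is small. The projected Langevin dynamics has no mean velocity, so it can undo a rotation of the optimal plan only by diffusion. For standard Gaussian marginals and the quadratic cost, the antisymmetric part of the cross-covariance decays exactly like $e^{-2\eps t}$ (Appendix \ref{app}). The gradient flow keeps the divergence-free part of the mean velocity, and removes rotations at a rate of order one.

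Theorem \ref{thm:rate} shows that this gain is not special to Gaussians or to well-prepared data. For the quadratic cost, a source with $\nabla^2\log\mu\ge-\beta$ and an $\alpha$-log-concave target with compact support, every gradient flow satisfies
\[
H(\rho_t|\pi)\le\exp\Big(-2\sqrt{\alpha/\beta}\,\big(t-C\eps^{-N}\big)\Big),\qquad t\ge C\eps^{-N}.
\]
The rate is the inverse of the Lipschitz constant in Caffarelli's contraction theorem, up to the factor $2$.

\subsection{Literature review}

\paragraph{Geometry of the space of couplings.}
Constrained Wasserstein gradient flows go back to Carlen and Gangbo \cite{CG}. For $c=0$, the unconstrained gradient flow of the entropy leaves $\Pi$ invariant, and \cite{CL} deduces that it is also the gradient flow for $d_\Pi$. This argument does not apply once the cost couples $x$ and $y$. The paper \cite{CP} derives optimality conditions for geodesics of $d_\Pi$, using Dacorogna--Moser maps to adjust the marginals of competitors. Our repair step has the same purpose, but uses maps with no regularity.

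\paragraph{Projected Langevin dynamics.}
Well-posedness and convergence are proved in \cite{CLP}. Exponential rates are obtained there for $\eps$ above a threshold, and for all $\eps$ in the Gaussian case, with a rate of order $\eps$. Feng, Sauldubois and Zhang \cite{FSZ} prove exponential convergence on tori, with a rate depending on $\eps$. See \cite{SZ} for weak transport costs and \cite{SMG} for the noiseless dynamics. We take from \cite{CLP} the idea of proving uniqueness by Girsanov's theorem and a weighted Pinsker inequality, and the use of log-Sobolev inequalities for the conditional laws of $\pi$.

\paragraph{Incompressible descent.}
The closest work on the equation itself is by Canc\`es, Matthes, Medina and Schmitzer \cite{CMMS}. They let only the variable $x$ move, under a volume constraint, and prove existence of weak solutions by minimizing movements for a fibered distance, together with long-time convergence. They interpret their model as an entropic relaxation of the scheme of Angenent, Haker and Tannenbaum \cite{AHT,Bre}. That scheme has non-optimal stationary points, and is exponentially stable near smooth optimal maps \cite{NN}. Theorem \ref{thm:rate} combines the global convergence due to diffusion with a rate typical of the noiseless scheme.

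\subsection{Notations}
\begin{itemize}
\item We write $m:=\mu\otimes\nu$ and $(u\oplus v)(x,y):=u(x)+v(y)$. The coordinate maps are $X,Y$, and $w=(w_x,w_y)$ for a vector field on $\R^{2d}$.
\item $\|\cdot\|_\rho$ is the norm of $L^2(\rho)$, $\W$ is the quadratic Wasserstein distance, and $\|\cdot\|_\TV$ is the total mass of a signed measure.
\item $\mathcal G_\mu$ is the closure of $\{\nabla\phi:\phi\in C_c^\infty(\R^d)\}$ in $L^2(\mu;\R^d)$, and $\Q_\mu$ is the orthogonal projection onto it.
\item Continuity equations are understood in distributions on the whole of $\R^{2d}$. This encodes the no-flux condition when the supports have a boundary.
\end{itemize}

\section{Statement of the main results}

\subsection{The gradient flow and its stochastic equation}

\begin{assumption}\label{ass:1}~
\begin{enumerate}[label=(\roman*)]
\item $\mu=e^{-U}\mathbf 1_{D_\mu}\d x$ and $\nu=e^{-V}\mathbf 1_{D_\nu}\d y$, where $D_\mu,D_\nu\subset\R^d$ are open and convex, and $U,V:\R^d\to\R$ are $(-\Lambda)$-convex for some $\Lambda\ge0$.
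\item $\int e^{\delta|x|^2}\d(\mu+\nu)<\infty$ for some $\delta>0$.
\item $c\in C^1(\R^{2d})$ is non-negative and $\nabla c$ is Lipschitz.
\end{enumerate}
\end{assumption}

Set $\Omega:=D_\mu\times D_\nu$. If $\rho=r\,m$ has finite entropy and $r\in W^{1,1}_{\rm loc}(\Omega)$, its score is $\s_\rho:=\nabla r/r$ and its Fisher information is $I(\rho):=\|\s_\rho\|_\rho^2$. Otherwise $I(\rho):=+\infty$. For $\rho\in\Pi$ we put
\[
G(\rho):=\|\xi_\rho\|_\rho=\|\nabla c+\eps\s_\rho-B[\rho]\|_\rho\quad\text{if }I(\rho)<\infty,\qquad G(\rho):=+\infty\quad\text{otherwise}.
\]
We write $|\partial\J|_{\W}$ for the slope of $\J$ in the metric space $(\Pi,\W)$.

\begin{prop}[The slope]\label{prop:slope}
Under Assumption \ref{ass:1}, $|\partial\J|=|\partial\J|_{\W}=G$ on $\Pi$.
\end{prop}

The stochastic equation proposed in \cite[Equation (2.15)]{CLP} is
\begin{equation}\label{eq:SDE}
\d Z_t=\big(B[\mathrm{Law}(Z_t)]-\nabla c-\eps\nabla(U\oplus V)\big)(Z_t)\,\d t+\sqrt{2\eps}\,\d W_t,\qquad Z_t=(X_t,Y_t).
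\end{equation}
Here the projections in $B$ are taken with respect to the current laws of $X_t$ and $Y_t$, and we use jointly Borel versions. A weak solution is required to satisfy $\E\int_0^T(|Z_t|^2+|\nabla(U\oplus V)(Z_t)|)\d t<\infty$ for all $T$.

\begin{thm}[Well-posedness of the stochastic equation]\label{thm:SDE}
Let Assumption \ref{ass:1} hold with $D_\mu=D_\nu=\R^d$, $U,V\in C^2$, $\nabla U\in L^1(\mu)$ and $\nabla V\in L^1(\nu)$. For every $\rho_0\in\Pi$, equation \eqref{eq:SDE} has a weak solution with $Z_0\sim\rho_0$, and it is unique in law. Its time marginals form the gradient flow of Theorem \ref{thm:main}.
\end{thm}

These hypotheses are weaker than those of \cite[Theorem 1.1]{CLP}. Together with Theorem \ref{thm:main}(iv), the result answers \cite[Open Problem 4]{CLP} affirmatively.

\subsection{The convergence rate}

\begin{assumption}\label{ass:2}
Assumption \ref{ass:1} holds with $c(x,y)=\frac12|x-y|^2$ and $U,V\in C^2$. Moreover, for some $\alpha,\beta>0$:
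\begin{enumerate}[label=(\roman*)]
\item $D_\mu=\R^d$ and $\nabla^2U\le\beta$;
\item $D_\nu$ is bounded and $\nabla^2V\ge\alpha$ on $D_\nu$.
\end{enumerate}
\end{assumption}

\begin{thm}[A rate independent of the regularization]\label{thm:rate}
Let Assumption \ref{ass:2} hold and set $\kappa:=\sqrt{\alpha/\beta}$. There exist $N=N(d)$ and $C=C(\mu,\nu)$ such that, for every $\eps\in(0,1]$ and every $\rho_0\in\Pi$, the gradient flow satisfies
\[
H(\rho_t|\pi)\le e^{-2\kappa(t-C\eps^{-N})}\qquad\text{for all }t\ge C\eps^{-N}.
\]
\end{thm}

The source $\mu$ need not be log-concave. In particular, it may be any of the asymptotically log-concave measures of \cite{CP} with a $C^2$ potential.

\begin{rmk}[What is not proved]
The exponent $N$ is not optimized. We do not know whether the waiting time can be made polylogarithmic in $1/\eps$, or whether the boundedness of $D_\nu$ can be dropped. The theorem concerns continuous time and makes no claim on the cost of a discretization. Our method also says nothing about the geodesic convexity of $\J$, or about the regularity of the multipliers of \cite{CP}.
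\end{rmk}

\section{Proofs}

Assumption \ref{ass:1} is in force throughout. The set $\Pi$ is compact for $\W$, and $\W$ metrizes weak convergence on it. We write
\[
M:=\sup_{\rho\in\Pi}\|\nabla c\|_\rho,\qquad R:=\operatorname{diam}(\Pi,\W),\qquad L:=\operatorname{Lip}(\nabla c)+\eps\Lambda.
\]
A curve in $\Pi$ is absolutely continuous for $d_\Pi$ if and only if it is for $\W$, with the same metric derivative. Indeed, $d_\Pi$ lies between $\W$ and the $\W$-length of the curve.

\subsection{Preliminaries}

Multiplying $m$ by $e^{-\Lambda|z|^2/2}$ makes it log-concave, and changes $H(\cdot|m)$ by a quadratic potential energy. The first three facts below therefore follow from \cite[Corollary 2.4.10, Proposition 10.3.18, Theorems 9.4.10, 10.4.9 and 11.2.1]{AGS}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} On $\mathcal P_2(\R^{2d})$, both $\J$ and its unconstrained slope are lower semicontinuous. This slope equals $\|\nabla c+\eps\s_\rho\|_\rho$ if $I(\rho)<\infty$, and $+\infty$ otherwise. If $I(\rho)<\infty$ and $T$ is the optimal map from $\rho$ to $\rho'$, then
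\[
\J(\rho')\ge\J(\rho)+\int(\nabla c+\eps\s_\rho)\cdot(T-\Id)\,\d\rho-\frac L2\W^2(\rho,\rho').
\]
\item\label{F2} Let $(\rho_t)_{t\in[a,b]}$ solve the continuity equation with velocity $v_t$, have finite entropy at some time, and satisfy $\int_a^b(1+I(\rho_t)^{1/2})\|v_t\|_{\rho_t}\d t<\infty$. Then $t\mapsto H(\rho_t|m)$ is absolutely continuous, with derivative $\int\s_{\rho_t}\cdot v_t\,\d\rho_t$. Any velocity may be used, because $\s_\rho$ is a tangent vector.
\item\label{F3} The unconstrained gradient flow $P_t\rho$ of $\eps H(\cdot|m)$ is defined for all $\rho\in\Pi$ and is continuous in $(t,\rho)$. Its velocity is $-\eps\s_{P_t\rho}$, and $\int_0^TI(P_t\rho)\d t<\infty$ if $H(\rho|m)<\infty$.
\item\label{F4} \cite[Theorems 2.1 and 4.2]{Nutz} We have $\pi=e^{(u\oplus v-c)/\eps}m$ with $u\in L^1(\mu)$ and $v\in L^1(\nu)$, the Schr\"odinger potentials. Hence $\J(\rho)-\J(\pi)=\eps H(\rho|\pi)$ on $\Pi$. Any coupling of this form with measurable $u,v$ equals $\pi$.
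\item\label{F5} \cite[Proposition 2.2.3 and Theorem 2.3.3]{AGS} Let $(S,d)$ be a complete metric space with a weaker metrizable topology, in which $d$ is lower semicontinuous and bounded sets are relatively compact. Suppose that $\phi\ge0$ and its slope are lower semicontinuous in this topology, and that the slope is a strong upper gradient. If $\phi(u_0)<\infty$, the minimizing movement scheme from $u_0$ is well defined. Every sequence $\tau\to0$ has a subsequence along which the scheme and its energy converge at all times. The limit satisfies \eqref{eq:EDI} with equality for $0\le a<b$.
\end{enumerate}

By truncation and mollification, $\mathcal G_\mu$ consists of all fields $\nabla u\in L^2(\mu)$ with $u\in H^1_{\rm loc}(D_\mu)$. By de Rham's theorem, the fields
\begin{equation}\label{eq:sol}
e^{U}\zeta,\qquad \zeta\in C_c^\infty(D_\mu;\R^d),\quad\nabla\cdot\zeta=0,
\end{equation}
are therefore dense in $\mathcal G_\mu^\perp$. They are Lipschitz, and their flows preserve $\mu$.

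Let $\rho=r\,m\in\Pi$. The map
\[
w\mapsto\bar w:=\big(\E_\rho[w_x|X],\ \E_\rho[w_y|Y]\big)
\]
is an orthogonal projection of $L^2(\rho;\R^{2d})$. The space $\mathcal N:=\mathcal G_\mu\times\mathcal G_\nu$ is a closed subspace of its range, and $B[\rho]$ is the projection of $\nabla c$ onto $\mathcal N$. If $I(\rho)<\infty$, differentiating $\int r\,\d\nu=\int r\,\d\mu=1$ gives $\bar\s_\rho=0$. Thus $\xi_\rho$ is the projection of $\nabla c+\eps\s_\rho$ onto $\mathcal N^\perp$, and
\begin{equation}\label{eq:pyth}
G(\rho)^2=\|\nabla c+\eps\s_\rho\|_\rho^2-\|B[\rho]\|_m^2,\qquad\big|G(\rho)-\eps I(\rho)^{1/2}\big|\le M.
\end{equation}

To compare two probability measures, let $\hat\rho:=(\rho+\rho')/2$ and $\theta:=\d(\rho-\rho')/\d(\rho+\rho')\in[-1,1]$. The triangular and Jensen--Shannon divergences are
\[
\T(\rho,\rho'):=\int\theta^2\,\d\hat\rho,\qquad\JS(\rho,\rho'):=\tfrac12H(\rho|\hat\rho)+\tfrac12H(\rho'|\hat\rho)=\sum_{k\ge1}\frac{\int\theta^{2k}\d\hat\rho}{2k(2k-1)}.
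\]
They satisfy the elementary bounds
\begin{equation}\label{eq:div}
\tfrac12\T\le\JS\le\T\le H(\rho|\rho'),\qquad2\T\le\|\rho-\rho'\|_\TV\le2\sqrt\T.
\end{equation}
Set $\omega(a):=a\log(e/a)$ for $a\le1$ and $\omega(a):=1$ for $a\ge1$. This function is non-decreasing, and $\int_0^1\d a/\omega(a)=\infty$.

\begin{lem}\label{lem:basic}
The following hold on $\Pi$.
\begin{enumerate}[label=(\alph*)]
\item $\|B[\rho]-B[\rho']\|_m^2\le C\,\omega(\T(\rho,\rho'))$.
\item If $\rho_k\to\rho$ and $\sup_kG(\rho_k)<\infty$, then $\J(\rho_k)\to\J(\rho)$ and $G(\rho)\le\liminf_kG(\rho_k)$.
\item $\J(\rho)\le C_0+R\,G(\rho)$, where $C_0:=\int c\,\d m+MR+LR^2/2$.
\item If $G(\rho)=0$, then $\rho=\pi$ and $B[\pi]$ is the gradient of the Schr\"odinger potentials.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The measures $\rho,\rho',\hat\rho$ have the same marginals, so $\E_\rho[f|X]-\E_{\rho'}[f|X]=2\E_{\hat\rho}[f\theta|X]$, and likewise for $Y$. Projections are contractions, hence
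\[
\|B[\rho]-B[\rho']\|_m^2\le4\int|\nabla c|^2\theta^2\,\d\hat\rho.
\]
By Assumption \ref{ass:1}, $e^{2\delta'|\nabla c|^2}$ has bounded integral on $\Pi$ for some $\delta'>0$. Splitting according to whether $|\nabla c|^2\le K$ bounds the right-hand side by $4K\T+Ce^{-\delta'K}$. Choose $K=\log(e/\T)/\delta'$.

(b) By \ref{F1} and \eqref{eq:pyth},
\begin{equation}\label{eq:HWI}
\J(\rho_k)\le\J(\rho)+(G(\rho_k)+M)\W(\rho_k,\rho)+\tfrac L2\W^2(\rho_k,\rho).
\end{equation}
With lower semicontinuity, this gives $\J(\rho_k)\to\J(\rho)$. By \eqref{eq:pyth}, the densities of the $\rho_k$ are bounded in $W^{1,1}_{\rm loc}(\Omega)$. They converge in $L^1_{\rm loc}(\Omega)$ by Rellich's theorem, hence in $L^1(m)$, since all masses equal one. By (a) and \eqref{eq:div}, $B[\rho_k]\to B[\rho]$. The last claim follows from \eqref{eq:pyth} and \ref{F1}.

(c) Apply \eqref{eq:HWI} to the pair $(\rho,m)$ in place of $(\rho_k,\rho)$.

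(d) Write $B[\rho]=\nabla(u\oplus v)$ with $u,v\in H^1_{\rm loc}$, and put $h:=(u\oplus v-c)/\eps$. Then $\nabla r=r\nabla h$. On almost every segment of $\Omega$ parallel to a coordinate axis, $r$ and $h$ are locally absolutely continuous, so $re^{-h}$ is constant there. As $\Omega$ is connected, $re^{-h}$ is a.e.\ constant. Conclude by \ref{F4}.
\end{proof}

The next estimate is an analytic substitute for Girsanov's theorem. The use of the Jensen--Shannon divergence for uniqueness in drift-diffusion equations is due to Gajewski \cite{Gaj}.

\begin{lem}\label{lem:JS}
Let $\rho_t,\rho_t'$ solve the continuity equation on $[a,b]$ with velocities $g_t-\eps\s_{\rho_t}$ and $g_t'-\eps\s_{\rho_t'}$. Assume that $I(\rho_t)+I(\rho'_t)+\|g_t\|_{\rho_t}^2+\|g'_t\|^2_{\rho'_t}$ is integrable. Then
\[
\JS(\rho_b,\rho'_b)\le\JS(\rho_a,\rho'_a)+\frac1{8\eps}\int_a^b\|g_t-g_t'\|_{\rho_t}^2\d t.
\]
\end{lem}

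\begin{proof}
Let $r,r'$ be the densities, $\s,\s'$ the scores and $v,v'$ the velocities. The midpoint $\hat\rho_t$ has score $(r\s+r'\s')/(r+r')$ and velocity $(rv+r'v')/(r+r')$. By convexity it also satisfies the hypotheses of \ref{F2}. Since $\JS=\frac12H(\rho|m)+\frac12H(\rho'|m)-H(\hat\rho|m)$, we obtain
\[
\frac{\d}{\d t}\JS=\frac12\int\frac{rr'}{r+r'}(\s-\s')\cdot(v-v')\,\d m.
\]
Now $(\s-\s')\cdot(v-v')=(\s-\s')\cdot(g-g')-\eps|\s-\s'|^2\le|g-g'|^2/(4\eps)$, and $rr'/(r+r')\le r$.
\end{proof}

\subsection{The slope for the Wasserstein distance}

\begin{proof}[Proof that $|\partial\J|_{\W}=G$]
Both sides are infinite if $\J(\rho)=\infty$, so let $\J(\rho)<\infty$ and $\sigma:=|\partial\J|_{\W}(\rho)$.

\paragraph{Upper bound.}
We may assume $I(\rho)<\infty$. Let $\rho'\in\Pi$, let $T$ be the optimal map from $\rho$ to $\rho'$, and let $h=\phi\oplus\psi$ with $\phi,\psi\in C_c^\infty(\R^d)$. Since $\int h\,\d(\rho'-\rho)=0$, Taylor's formula gives $|\int\nabla h\cdot(T-\Id)\d\rho|\le C_h\W^2(\rho,\rho')$. By \ref{F1}, $\sigma\le\|\nabla c+\eps\s_\rho-\nabla h\|_\rho$. The infimum of the right-hand side over $h$ is $G(\rho)$.

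\paragraph{A competitor.}
Assume now $\sigma<\infty$. Let $w\in C_c^\infty(\Omega;\R^{2d})$, with flow $\Phi_t$. Let $u(x,y)=(u_x(x),u_y(y))$, where $u_x$ is of the form \eqref{eq:sol} and $u_y$ is of the analogous form for $\nu$. Denote by $\Psi_t$ the flow of $u$.

Put $\rho^t:=(\Phi_t)_\#\rho$, with marginals $\mu^t,\nu^t$. These are absolutely continuous. Let $\Theta_t$ be the product of the optimal maps from $\mu^t$ to $\mu$ and from $\nu^t$ to $\nu$, and define
\[
\tilde\rho^t:=(\Psi_t\circ\Theta_t)_\#\rho^t\in\Pi.
\]

\paragraph{Its entropy.}
The map $\Psi_t\circ\Theta_t$ sends $\mu^t\otimes\nu^t$ to $m$. By the data processing inequality,
\[
H(\tilde\rho^t|m)\le H(\rho^t|\mu^t\otimes\nu^t)\le H(\rho^t|m)=H(\rho|m)+t\,\ell(w)+o(t),
\]
where
\[
\ell(w):=\int\big(\nabla(U\oplus V)\cdot w-\nabla\cdot w\big)\d\rho.
\]
The expansion follows from the change of variables formula and dominated convergence, because $U\oplus V$ is locally Lipschitz and $\rho$ is absolutely continuous.

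\paragraph{Its displacement.}
The curve $\mu^t$ solves the continuity equation with velocity $\E_{\rho^t}[w_x|X]$. Identifying measures with their Lebesgue densities, the squared $L^2(\mu^t)$ norm of this velocity is $\int|j^t|^2/\mu^t\,\d x$, where $j^t:=\int w_x\rho^t\,\d y$. As $t\to0$ we have $\rho^t\to\rho$ in $L^1$, so $(\mu^t,j^t)$ converges in $L^1$. The function $(a,j)\mapsto|j|^2/a$ is Lipschitz on the cone $|j|\le\|w\|_\infty a$, so the norm converges to $\|\bar w_x\|_\mu$. Hence $\W(\mu^t,\mu)\le t\|\bar w_x\|_\mu+o(t)$, and similarly for $\nu$. It follows that $\|\Theta_t-\Id\|_{\rho^t}\le t\|\bar w\|_\rho+o(t)$. Since $u$ and $w$ are bounded and Lipschitz,
\[
\Psi_t\circ\Theta_t\circ\Phi_t=\Id+t(w+u)+e_t,\qquad\|e_t\|_\rho\le t\|\bar w\|_\rho+o(t).
\]

\paragraph{Lower bound.}
The last display bounds both $\W(\rho,\tilde\rho^t)$ and $\int c\,\d\tilde\rho^t$. We insert these bounds in $\J(\rho)-\J(\tilde\rho^t)\le(\sigma+o(1))\W(\rho,\tilde\rho^t)$ and let $t\to0$:
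\begin{equation}\label{eq:var}
-\int\nabla c\cdot(w+u)\,\d\rho-\eps\,\ell(w)\le\sigma\|w+u\|_\rho+(\sigma+M)\|\bar w\|_\rho.
\end{equation}
Taking $u=0$ and $\pm w$ gives $|\ell(w)|\le C\|w\|_\rho$. Thus $\ell(w)=\int\s\cdot w\,\d\rho$ for some $\s\in L^2(\rho)$. This says that the Lebesgue density $f$ of $\rho$ satisfies $\nabla f=f(\s-\nabla(U\oplus V))$ in $\Omega$. Hence $I(\rho)<\infty$ and $\s=\s_\rho$.

By density, \eqref{eq:var} extends to all $w\in L^2(\rho)$ and $u\in\mathcal G_\mu^\perp\times\mathcal G_\nu^\perp$. The field $\bar\xi_\rho=\overline{\nabla c}-B[\rho]$ belongs to the latter space. Choose $u=-\bar\xi_\rho$ and $w=\bar\xi_\rho-\xi_\rho$. Then $\bar w=0$, $w+u=-\xi_\rho$ and $\int\s_\rho\cdot u\,\d\rho=0$. Inequality \eqref{eq:var} becomes $G(\rho)^2\le\sigma G(\rho)$.
\end{proof}

\subsection{The gradient flow}\label{sec:flow}

\begin{proof}[Proof of Theorem \ref{thm:main} and end of the proof of Proposition \ref{prop:slope}]
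We call \emph{solution} a weakly continuous curve in $\Pi$ that solves \eqref{eq:PDE} and has locally integrable Fisher information on $(0,\infty)$.

\paragraph{Chain rule.}
Let $\rho_t$ be an absolutely continuous curve in $\Pi$ with velocity $v_t$. Testing the continuity equation against a countable dense family of functions $\phi\oplus\psi$ shows that $v_t\perp\mathcal N$ for a.e.\ $t$. If $\int G(\rho_t)\|v_t\|_{\rho_t}\d t<\infty$, then \ref{F2} and \eqref{eq:pyth} give
\begin{equation}\label{eq:chain}
\frac{\d}{\d t}\J(\rho_t)=\int(\nabla c+\eps\s_{\rho_t})\cdot v_t\,\d\rho_t=\int\xi_{\rho_t}\cdot v_t\,\d\rho_t.
\end{equation}
There is a velocity with $\|v_t\|_{\rho_t}=|\dot\rho_t|$, so $G$ is a strong upper gradient.

Suppose that \eqref{eq:EDI} holds with $G$ in place of $|\partial\J|$. For this choice of $v_t$, \eqref{eq:chain} turns it into $\int_a^b\|v_t+\xi_{\rho_t}\|_{\rho_t}^2\d t\le0$. The curve is thus a solution, with $|\dot\rho_t|=G(\rho_t)$. Conversely, a solution has $|\dot\rho_t|\le G(\rho_t)$ and $\frac{\d}{\d t}\J(\rho_t)=-G(\rho_t)^2$, so it satisfies \eqref{eq:EDI} with $G$.

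By Lemma \ref{lem:basic}(c), $\frac{\d}{\d t}\J\le-((\J-C_0)^+)^2/R^2$ along any solution. Therefore
\begin{equation}\label{eq:smooth}
\int_t^\infty G(\rho_a)^2\d a\le\J(\rho_t)\le C_0+\frac{R^2}t,\qquad t>0.
\end{equation}

\paragraph{Uniqueness of solutions.}
A solution has velocity $g_t-\eps\s_{\rho_t}$ with $g_t=B[\rho_t]-\nabla c$, and $\|g_t\|_{\rho_t}\le M$. For $0<a<t$, compare it with $P_{t-a}\rho_a$ by Lemma \ref{lem:JS}. With \eqref{eq:div}, we get $\|\rho_t-P_{t-a}\rho_a\|_\TV\le M\sqrt{t/\eps}$. Letting $a\to0$ and using \ref{F3},
\begin{equation}\label{eq:short}
\|\rho_t-P_t\rho_0\|_\TV\le M\sqrt{t/\eps}.
\end{equation}
If $\rho_t,\rho'_t$ are two solutions from $\rho_0$, it follows that $\JS(\rho_t,\rho'_t)\to0$ as $t\to0$. The norm $\|B[\rho_t]-B[\rho_t']\|_{\rho_t}$ depends on the reference measure only through its marginals. Lemmas \ref{lem:JS} and \ref{lem:basic}(a) thus give
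\[
\JS(\rho_t,\rho'_t)\le\frac C\eps\int_0^t\omega\big(2\JS(\rho_a,\rho'_a)\big)\d a.
\]
By Osgood's lemma, $\rho_t=\rho_t'$.

\paragraph{Existence of solutions.}
Suppose first $\J(\rho_0)<\infty$. In the compact space $(\Pi,\W)$, the slope of $\J$ is $G$. It is lower semicontinuous by Lemma \ref{lem:basic}(b), and it is a strong upper gradient. By \ref{F5} there is a solution, and it satisfies
\begin{equation}\label{eq:energy}
\J(\rho_0)-\J(\rho_t)=\int_0^tG(\rho_a)^2\d a.
\end{equation}
By uniqueness, the whole $\W$-scheme converges to it.

A general $\rho_0\in\Pi$ is a weak limit of couplings $\rho_0^k$ with bounded densities. For instance, take finite partitions of $\R^d$ and replace $\rho_0$ on each product cell by the multiple of $m$ with the same mass. By \eqref{eq:smooth} and the Arzel\`a--Ascoli theorem, a subsequence of the corresponding solutions converges locally uniformly on $(0,\infty)$ to a curve $\rho_t$. The bound \eqref{eq:short} passes to the limit, so $\rho_t\to\rho_0$ as $t\to0$.

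By Fatou's lemma, $\liminf_kG(\rho^k_a)<\infty$ for a.e.\ $a>0$. For such $a$, Lemma \ref{lem:basic}(b) gives $\J(\rho_a^k)\to\J(\rho_a)$ along a subsequence. By lower semicontinuity, \eqref{eq:EDI} holds with $G$ for these $a$ and all $b>a$. As shown above, $\rho_t$ is then a solution.

\paragraph{The intrinsic slope.}
Since $d_\Pi\ge\W$, we have $|\partial\J|\le|\partial\J|_{\W}=G$. Conversely, let $\J(\rho_0)<\infty$ and $0<K<G(\rho_0)$, and let $\rho_t$ be the solution from $\rho_0$. By lower semicontinuity, $G(\rho_a)\ge K$ for small $a$. For small $t>0$, \eqref{eq:energy} then gives $\J(\rho_t)<\J(\rho_0)$ and
\[
\J(\rho_0)-\J(\rho_t)\ge K\int_0^tG(\rho_a)\d a\ge K\,d_\Pi(\rho_0,\rho_t).
\]
The middle term tends to $0$ with $t$, so $|\partial\J|(\rho_0)\ge K$. This proves Proposition \ref{prop:slope}. Gradient flows and solutions therefore coincide, which proves (i) and (ii).

\paragraph{The intrinsic scheme.}
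The distance $d_\Pi$ is weakly lower semicontinuous, by the Arzel\`a--Ascoli theorem in $(\Pi,\W)$ and lower semicontinuity of length. Hence $\{\rho:d_\Pi(\rho_0,\rho)<\infty\}$ is complete for $d_\Pi$, and its closed balls are weakly compact. The slope is $G$, so \ref{F5} applies to this space. Every limit of the scheme is the unique gradient flow, which proves (iii).

\paragraph{Long-time behavior.}
By \eqref{eq:smooth} and compactness, there are $t_k\to\infty$ such that $G(\rho_{t_k})\to0$ and $\rho_{t_k}$ converges. By Lemma \ref{lem:basic}(b) and (d), the limit is $\pi$ and $\J(\rho_{t_k})\to\J(\pi)$. As $\J(\rho_t)$ is non-increasing, \ref{F4} gives $H(\rho_t|\pi)\to0$. The rest of (iv) follows from Pinsker's inequality and Lemma \ref{lem:basic}(a) and (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SDE}]
We use the superposition principle \cite[Theorem 2.5]{Tre}. It states that a weakly continuous probability solution of a Fokker--Planck equation with integrable coefficients is the flow of marginals of a weak solution of the associated stochastic equation. Equation \eqref{eq:PDE} is the Fokker--Planck equation of \eqref{eq:SDE}, and its drift is integrable. This gives existence.

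Let $Z$ be any weak solution. For $\phi\in C_c^\infty(\R^d)$, the first component of $B-\nabla c$ is orthogonal to $\nabla\phi(X_t)$. By It\^o's formula, $\mathrm{Law}(X_t)$ solves the Fokker--Planck equation of
\[
\d X^0_t=-\eps\nabla U(X^0_t)\d t+\sqrt{2\eps}\,\d W_t.
\]
The constant curve $\mu$ solves it too. This stochastic equation is well posed because $U$ is $C^2$ and semiconvex. By superposition, $\mathrm{Law}(X_t)=\mathrm{Law}(X^0_t)=\mu$, and similarly for $Y$.

Let $\mathbb P,\mathbb P'$ be the laws of two solutions on $[0,T]$, with marginals $\rho_t,\rho_t'$. Let $\mathbb P^0$ be the law of the diffusion with drift $-\eps\nabla(U\oplus V)$ started from $\rho_0$. All three have time marginals in $\Pi$. So the drifts $B[\rho_t]-\nabla c$ and $B[\rho_t']-\nabla c$ have finite expected energy under each of them. By Girsanov's theorem \cite[Chapter 7]{LS}, the three laws are equivalent, and the relative entropy $h(t)$ of $\mathbb P$ with respect to $\mathbb P'$ on $[0,t]$ satisfies
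\[
h(t)=\frac1{4\eps}\int_0^t\|B[\rho_a]-B[\rho_a']\|_m^2\,\d a\le\frac C\eps\int_0^t\omega(h(a))\,\d a.
\]
Here we used Lemma \ref{lem:basic}(a) and $\T(\rho_a,\rho_a')\le H(\rho_a|\rho_a')\le h(a)$. By Osgood's lemma, $h\equiv0$.
\end{proof}

\subsection{The convergence rate}

We now work under Assumption \ref{ass:2}, with $\eps\in(0,1]$. Constants depend only on $\mu,\nu$. We write $D:=D_\nu$ and $\|\cdot\|_p$ for the norm of $L^p(\nu)$. The density of $\nu$ is bounded above and below on $D$, so $\mathcal G_\nu=\nabla H^1(D)$.

Fix $\rho=r\,m\in\Pi$ with $G:=G(\rho)<\infty$, and set
\[
\mathcal E:=\J(\rho)-\J(\pi)=\eps H(\rho|\pi),\qquad n(y):=\E_\rho[X|Y=y],\qquad\nabla q:=\Q_\nu n.
\]
By Jensen's inequality, $\|n\|_p\le\|x\|_{L^p(\mu)}$ for every $p\in[1,\infty)$. Since the identity is a gradient, the second component of $\xi_\rho$ is
\begin{equation}\label{eq:xiy}
\xi_y=\eps\s_y-x+\nabla q(y),\qquad\|\xi_y\|_\rho\le G.
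\end{equation}
The idea is that $\mathcal E$ is controlled by $G$ as soon as the pressure $q$ is nearly convex.

\begin{lem}\label{lem:PL}
Let $\tilde q\in H^1(D)\cap L^\infty(D)$. Suppose that $\tilde q+\eps V-h$ is $k$-convex on $D$, for some $k>0$ and some bounded function $h$. Then
\[
\mathcal E\le\frac{e^{\osc(h)/\eps}}{2k}\big(G+\|\nabla q-\nabla\tilde q\|_2\big)^2.
\]
\end{lem}

\begin{proof}
Let $\gamma_x(\d y):=Z(x)^{-1}e^{(x\cdot y-\tilde q(y))/\eps}\nu(\d y)$ be a probability measure, and let $\gamma:=\mu(\d x)\gamma_x(\d y)$. The function $\log Z$ has linear growth, so $\eps H(\cdot|\gamma)-\J$ is constant on $\Pi$. Therefore
\[
\mathcal E=\eps H(\rho|\gamma)-\eps H(\pi|\gamma)\le\eps\int H(\rho(\cdot|x)\,|\,\gamma_x)\,\mu(\d x).
\]
By the Bakry--\'Emery and Holley--Stroock criteria \cite{BGL}, every $\gamma_x$ satisfies the log-Sobolev inequality $H\le\frac\eps{2k}e^{\osc(h)/\eps}I$. The score of $\rho(\cdot|x)$ relative to $\gamma_x$ is
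\[
\s_y+\frac{\nabla\tilde q-x}\eps=\frac{\xi_y+\nabla\tilde q-\nabla q}\eps.
\]
Integrate in $x$ and use \eqref{eq:xiy}.
\end{proof}

\begin{lem}[Near equilibrium]\label{lem:local}
Let $b:=1/(8d+12)$. There is $C_1\ge1$ such that
\[
G^2\ge2\kappa\exp(-C_1\eps^{-2}\mathcal E^b)\,\mathcal E.
\]
\end{lem}

\begin{proof}
Let $p:=d+2$. We first recall Stampacchia's estimate:
\begin{equation}\label{eq:stamp}
h\in H^1(D),\quad\nabla h=\Q_\nu f\qquad\Longrightarrow\qquad\osc(h)\le C\|f\|_p.
\end{equation}
Indeed, normalize $h$ to have median zero. For $l\ge0$, put $a(l):=\nu(h>l)$ and $F(l):=\int(h-l)^+\d\nu$. Testing against $\nabla(h-l)^+$ gives $\|\nabla(h-l)^+\|_2\le\|f\|_p\,a^{1/2-1/p}$. The Sobolev--Poincar\'e inequality on $D$ then yields
\[
F\le Ca^{1/d}\|\nabla(h-l)^+\|_1\le C\|f\|_p\,a^{1+1/d-1/p}.
\]
Since $F'=-a$ and $p>d$, the function $F$ vanishes for $l\ge C\|f\|_p$. The same argument applies to $-h$.

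Write $\pi=e^{(x\cdot y-\varphi(x)-\psi(y))/\eps}m$, so that $\nabla\psi=n_\pi:=\E_\pi[X|Y]$. In particular $\psi\in W^{1,p}(D)$ is bounded. Under Assumption \ref{ass:2}, the entropic contraction theorem of Chewi and Pooladian \cite[Section 3]{ChP} states that
\[
\nabla^2\psi\ge\tfrac12\big(\sqrt{4\alpha/\beta+\eps^2\alpha^2}-\eps\alpha\big)\quad\text{on }D.
\]
Hence $\psi+\eps V$ is $\kappa$-convex.

By the Cauchy--Schwarz and Pinsker inequalities,
\[
\|n-n_\pi\|_1\le\int|x|\,\d|\rho-\pi|\le C\|\rho-\pi\|_\TV^{1/2}\le C(\mathcal E/\eps)^{1/4}.
\]
Interpolating with $\|n-n_\pi\|_{2p}\le C$ gives $\|n-n_\pi\|_p\le C(\mathcal E/\eps)^b$. Since $\nabla(q-\psi)=\Q_\nu(n-n_\pi)$, \eqref{eq:stamp} gives $\osc(q-\psi)\le C(\mathcal E/\eps)^b$. Apply Lemma \ref{lem:PL} with $\tilde q=q$, $h=q-\psi$ and $k=\kappa$.
\end{proof}

To reach this regime we use a global inequality of \L ojasiewicz type.

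\begin{lem}[Far from equilibrium]\label{lem:global}
If $G\le\eps$, then $\mathcal E\le C\eps^{-2}G^{2/(3d+6)}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}(d), we may assume $G>0$.

\paragraph{The field $n$ is almost monotone.}
We have $n(y)=\int x\,r(x,y)\mu(\d x)$, so $n\in W^{1,1}(D)$ and $\nabla n=\E_\rho[X\otimes\s_y|Y]$. Both $\s_y$ and $X-n(Y)$ have zero conditional mean given $Y$. By \eqref{eq:xiy},
\[
\eps\nabla n=\E_\rho\big[(X-n)\otimes(X-n+\xi_y)\,\big|\,Y\big],\qquad\nabla q-n=\E_\rho[\xi_y|Y]=\bar\xi_y.
\]
Using $s^2+st\ge-t^2/4$, we obtain for every unit vector $e$
\begin{equation}\label{eq:mono}
e\cdot\nabla n\,e\ge-\frac1{4\eps}\E_\rho[|\xi_y|^2|Y],\qquad\|\nabla n\|_1\le\frac C\eps,\qquad\|\bar\xi_y\|_2\le G.
\end{equation}

\paragraph{A convex approximation of $q$.}
Fix a probability density $\eta\in C_c^\infty(D)$. For $\lambda\in(0,\frac12]$ and $y\in D$, let
\[
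Af(y):=\int f\big((1-\lambda)y+\lambda y'\big)\eta(y')\,\d y'.
\]
This is well defined because $D$ is convex. Changes of variables give, for $1\le p<\infty$,
\[
\|Af\|_p\le C\|f\|_p,\qquad\|Af\|_\infty\le C\lambda^{-d}\|f\|_1,\qquad\|\nabla Af\|_\infty\le C\lambda^{-d-1}\|f\|_1.
\]
For $f\in W^{1,1}(D)$ we also have $\nabla Af=(1-\lambda)A\nabla f$ and $\|Af-f\|_1\le C\lambda\|\nabla f\|_1$.

The function $Aq/(1-\lambda)$ has gradient $An+A\bar\xi_y$. By \eqref{eq:mono} and $G\le\eps$, its Hessian is at least
\[
-C\big(\lambda^{-d}G^2/\eps+\lambda^{-d-1}G\big)\ge-C\lambda^{-d-1}G.
\]
Choose $\lambda:=\frac12G^{1/(d+2)}$. Then $\tilde q:=Aq/(1-\lambda)+C'\lambda|y|^2$ is convex for a suitable constant $C'$. Since $G\le C\lambda$,
\[
\|\nabla q-\nabla\tilde q\|_2\le\|n-An\|_1^{1/3}\|n-An\|_4^{2/3}+CG+C\lambda\le C(\lambda/\eps)^{1/3}.
\]
Lemma \ref{lem:PL} with $h=0$ and $k=\eps\alpha$ gives $\mathcal E\le C\eps^{-1}(\lambda/\eps)^{2/3}$, which implies the claim.
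\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\mathcal E_t:=\eps H(\rho_t|\pi)$ and $z_t:=C_1\eps^{-2}\mathcal E_t^{\,b}$. By Lemma \ref{lem:global}, there are $c_0\in(0,1]$ and $N=N(d)\ge2$ such that $G(\rho_t)^2\le c_0\eps^N$ implies $z_t\le\frac12$. The constant $C_0$ in \eqref{eq:smooth} is bounded uniformly for $\eps\le1$, so $\int_1^\infty G(\rho_t)^2\d t\le C$. Hence $z_T\le\frac12$ for some $T\le C\eps^{-N}$.

By Theorem \ref{thm:main}(ii) and Lemma \ref{lem:local},
\[
\dot{\mathcal E}_t=-G(\rho_t)^2\le-2\kappa e^{-z_t}\mathcal E_t\le-2\kappa(1-z_t)\mathcal E_t.
\]
As long as $\mathcal E_t>0$, this reads $\dot z_t\le-2\kappa b\,z_t(1-z_t)$. So $z_t/(1-z_t)$ decays at rate at least $2\kappa b$ after time $T$, starting from a value at most $1$. Therefore $z_t\le e^{-2\kappa b(t-T)}$ for $t\ge T$, and
\[
\eps H(\rho_t|\pi)\le(\eps^2/C_1)^{1/b}e^{-2\kappa(t-T)}\le\eps\,e^{-2\kappa(t-T)}.\qedhere
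\]
\end{proof}

\appendix
\section{Appendix: comparison in the Gaussian case}\label{app}

Let $\mu=\nu$ be the standard Gaussian and $c=\frac12|x-y|^2$. This case lies outside Assumption \ref{ass:2}, but both dynamics are explicit for Gaussian initial couplings. Write the cross-covariance $\E[X_tY_t^\top]$ as $S_t+A_t$, with $S_t$ symmetric and $A_t$ antisymmetric.

The projection $\Q_\mu$ maps a linear field to its symmetric part. The Gaussian ansatz therefore solves \eqref{eq:SDE} when
\[
\dot S=2(\Id-S^2-\eps S),\qquad\dot A=-SA-AS-2\eps A,
\]
and by Theorem \ref{thm:SDE} it is the only solution. We have $S_t\to\sigma\Id$, where $\sigma\in(0,1)$ solves $\sigma^2+\eps\sigma=1$. So $A_t$ decays at the asymptotic rate $2(\sigma+\eps)=2/\sigma\ge2$.

For the projected Langevin dynamics, the Riccati equation of \cite[Section 1]{CLP} gives instead $\dot A=-2\eps A$. Since $A=0$ under $\pi$, that dynamics cannot converge in $\W$ faster than $e^{-2\eps t}$ when $A_0\ne0$, which is possible as soon as $d\ge2$.

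\end{document}
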